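\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
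\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A diamond lemma for doubles]{A diamond lemma for doubles of Hecke-type categories, and a categorification of quantum Borcherds algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a basis theorem for 2-categories obtained from Hecke-type categories by adjoining duals and imposing an inversion relation. It covers Kac--Moody 2-categories, degenerate Heisenberg categories, and new 2-categories with imaginary simple roots.

We use it to categorify the whole quantum group of any symmetrizable Borcherds--Cartan matrix whose diagonal entries are even and nonzero, such as the matrix of the Monster Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

A presentation by generators and relations bounds the size of a category from above, but not from below. For the monoidal categories which categorify the positive half of a quantum group, this problem is under control. Their morphisms are built from upward strands, crossings and dots. Elias \cite{El} proved a diamond lemma for all such \emph{Hecke-type} categories: the expected basis is a basis exactly when a short list of ambiguities is resolvable.

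The whole quantum group needs downward strands as well. For example, start with a strand $E$, a dot $x$ and a crossing $\tau$, subject to the braid relation and
\begin{equation}\label{eq:intro} \tau x_1-x_2\tau=x_1\tau-\tau x_2=1,\qquad \tau^2=0. \end{equation}
Following Rouquier \cite{Ro}, adjoin a right dual $F$. Rotating $\tau$ gives a map $EF\to FE$. In weight $h\ge0$ one asks that this map, together with $h$ dotted caps, be an isomorphism $EF\to FE\oplus 1^{\oplus h}$. There is a dual condition for $h\le 0$. We call the result the \emph{double}. The entries of the inverse maps are new generators, and it is no longer clear even that $E$ is nonzero.

The double of \eqref{eq:intro} categorifies quantum $\mathfrak{sl}_2$. With several colors one obtains the Kac--Moody 2-categories \cite{KL,Ro}, whose basis theorem is due to Webster \cite{We}. If we impose $\tau^2=1$ instead, we obtain the degenerate Heisenberg category, whose basis theorem is due to Brundan, Savage and Webster \cite{BSW1}. Neither theorem says what happens for other quadratic relations.

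Other quadratic relations are exactly what is needed for Borcherds algebras, where a simple root may have negative norm. Kang, Oh and Park \cite{KOP} categorified half of a quantum Borcherds algebra, and Kang, Kashiwara and Oh \cite{KKO} categorified its highest weight modules. To our knowledge, no categorification of the whole algebra was known. There is a real obstacle, explained in \S\ref{subsec:warning}: once $\tau^2$ is a nonzero polynomial, the first relation in \eqref{eq:intro} is incompatible with any grading in which $x$ has positive degree.

The goal of this paper is to treat all these doubles at once, in enough generality to get around this obstacle. We allow the dots to be polynomials with coefficients in commutative Frobenius algebras. The first result is stated precisely as Theorem \ref{thm:main}; see also Proposition \ref{prop:half}.

\begin{thm}
Let $\HC$ be a Hecke-type category of the kind described in \S\ref{subsec:half}, over any commutative ring, whose quadratic relations satisfy the leading term condition of \S\ref{subsec:statement}. If the ambiguities of $\HC$ are resolvable, then nothing further collapses in its double. The morphisms between upward words are $\HC\ot\Sym$, where $\Sym$ is a polynomial ring of bubbles. The associated graded of the double is $\HC\ot\HC^{\rm op}\ot\Sym$.
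\end{thm}

The second result is stated precisely as Theorem \ref{thm:K0}.

\begin{thm}
Let $\dot U$ be the idempotented quantum group of a symmetrizable Borcherds--Cartan matrix with even diagonal entries $a_{ii}$. There is a graded 2-category $\KC$, given by generators and relations, and an embedding $\dot U\to\Q(q)\ot K_0(\KC)$. If no $a_{ii}$ is zero, this is an isomorphism, and the indecomposable 1-morphisms give a basis of $\dot U$ with structure constants in $\mathbb N[q^{\pm1}]$.
\end{thm}

The condition $a_{ii}\neq0$ is already needed for the half \cite{KOP}. It holds for the Monster Lie algebra.

The proofs rest on one device. We rewrite the inversion relation as a statement about a lattice of Laurent series, whose variable is the dot on an auxiliary strand near infinity. A single computation (Lemma \ref{lem:pass}) says how this lattice changes when it passes a strand. That computation gives both the spanning argument (\S\ref{sec:span}) and the representations which prove linear independence (\S\ref{sec:indep}). Earlier work is discussed in \S\ref{subsec:compare}.

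\section{Hecke-type categories and their doubles}

\subsection{The upward half}\label{subsec:half}

Fix a commutative ring $\Bbbk$ and a set $I$ of colors. For each $i\in I$ fix a commutative Frobenius $\Bbbk$-algebra $A_i$, with trace $\tr$, finite basis $\{b\}$ and dual basis $\{b^\vee\}$. Put $\Delta=\sum_b b\ot b^\vee$ and $R_i=A_i[x]$.

An \emph{upward word} is a word $X=E_{i_1}\cdots E_{i_n}$. Let $R_X=R_{i_1}\ot\dots\ot R_{i_n}$, and let $R_X^{\loc}$ be obtained by inverting all $x_k-x_l$. Numerical subscripts refer to tensor factors, counted from the left, and $s$ is the flip of two factors. Put
\[ D_{kl}=\frac{\Delta_{kl}}{x_k-x_l}\ \text{ if } i_k=i_l,\qquad D_{kl}=0\ \text{ otherwise}. \]
Each $D_{kl}$ is read in the word on which it acts. Since $\Delta(a\ot1)=\Delta(1\ot a)$, the element $D_{12}(f-sf)$ is a polynomial whenever $f$ is, and
\begin{equation}\label{eq:DD} D_{12}D_{23}=D_{13}(D_{12}+D_{23}). \end{equation}

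Fix $Q^{ij}\in R_i\ot R_j$ with $Q^{ji}=s(Q^{ij})$. Write $Q_{kl}$ for $Q^{i_ki_l}$ placed in the factors $k,l$. Put $P_{kl}=Q_{kl}-D_{kl}^2$, and write $P^{ij}$ for $P_{12}$ on the word $E_iE_j$.

\begin{defn}
The $\Bbbk$-linear monoidal category $\HC=\HC(Q)$ is generated by objects $E_i$, algebras of dots $R_i\to\End(E_i)$, and crossings $\tau\colon E_iE_j\to E_jE_i$, with relations
\begin{subequations}\label{eq:rel}
\begin{align}
\tau f&=s(f)\tau+D_{12}(f-sf)\qquad(f\in R_i\ot R_j),\label{eq:slide}\\
\tau^2&=Q_{12},\label{eq:quad}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2&=D_{13}(Q_{12}-Q_{32}).\label{eq:braid}
\end{align}
\end{subequations}
\end{defn}

We also need a simpler category $\HC^{\loc}$. Its morphisms $X\to X'$ are $\bigoplus_w S_wR_X^{\loc}$, over the permutations $w$ carrying $X$ to $X'$. We set $S_wf=w(f)S_w$ and $S_{w'}S_w=S_{w'w}\prod P_{kl}$, where the product is over the pairs $k<l$ crossed by $w$ and crossed back by $w'$. This is associative: in any product, a pair of strands which crosses $c$ times contributes $P^{\lfloor c/2\rfloor}$.

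\begin{prop}\label{prop:half}
\begin{enumerate}
\item The assignment $\tau\mapsto D_{12}+S$ embeds $\HC$ in $\HC^{\loc}$. The space $\HC(X,X')$ is free over the dots, on either side, with a basis $\{\tau_w\}$ given by any choice of reduced expressions.
\item Conversely, consider a Hecke-type category in the sense of \cite[\S5.3]{El} with dots $R_i$, with all crossings permitted, with the relation \eqref{eq:slide}, and with leading coefficients $1$ in its braid relations. If its ambiguities are resolvable, then it is $\HC(Q)$ for some $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The elements $D_{12}+S$ satisfy \eqref{eq:slide}. They satisfy \eqref{eq:quad} because $SD_{12}=-D_{12}S$. With $C=S_1S_2S_1+D_{23}S_1S_2+D_{12}S_2S_1$, we compute
\begin{align*}
\tau_1\tau_2\tau_1&=C+D_{12}(D_{23}-D_{13})S_1+D_{12}D_{13}S_2+D_{12}^2D_{23}+D_{13}P_{12},\\
\tau_2\tau_1\tau_2&=C+D_{13}D_{23}S_1+(D_{12}-D_{13})D_{23}S_2+D_{12}D_{23}^2+D_{13}P_{23}.
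\end{align*}
Now \eqref{eq:braid} follows from \eqref{eq:DD}. The $\tau_w$ span, since modulo shorter words the relations are those of the nilCoxeter algebra. They are independent, since $\tau_w$ maps to $S_w$ plus shorter terms.

(2) By the main theorem of \cite{El}, the $\tau_w$ are a basis. Invert the central element $\prod_{k\neq l}(x_k-x_l)$ and put $S=\tau-D_{12}$. Then $Sf=s(f)S$, and the $S_w$ are a basis. The element $S^2$ commutes with the dots, so it is some $P\in R^{\loc}_{E_iE_j}$. It has the required symmetry because it commutes with $S$. The element $S_1S_2S_1-S_2S_1S_2$ twists the dots by the longest permutation but is a combination of shorter $S_w$, so it vanishes. The computation in (1) now gives \eqref{eq:rel}, with $Q=P+D_{12}^2$.
\end{proof}

Sorting permutations according to whether they fix $1$ gives the Mackey decomposition
\begin{equation}\label{eq:mackey}
\HC(E_iX,E_jX')\cong\big(\HC(E_i-,X')\ot_{\HC}\HC(X,E_j-)\big)\oplus\delta_{ij}\,R_i\ot\HC(X,X').
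\end{equation}
Here $\xi'\ot\xi$ corresponds to $(E_j\xi')\tau_1(E_i\xi)$, and $r\ot\xi$ to $r_1(E_i\xi)$.

The category $\HC$ has two symmetries, both of which fix the dots. One reverses composition and fixes $\tau$. The other, which we call $\omega$, reverses the tensor product and sends $\tau$ to $-\tau$.

\subsection{Statement of the lemma}\label{subsec:statement}

From now on we assume the \emph{leading term condition}. For each pair $(i,j)$, one of the following holds.
\begin{itemize}
\item We have $i=j$, $A_i=\Bbbk$, $\Delta=1$ and $Q^{ii}=0$. Then $i$ is called \emph{real}, and we set $a_{ii}=2$ and $t_{ii}=-1$.
\item We have $Q^{ij}=t_{ij}x_1^{-a_{ij}}+(\text{lower powers of }x_1)$, with $a_{ij}\le0$ and $t_{ij}\in\Bbbk^\times$.
\end{itemize}
We write $D(z,x)$ and $P^{ij}(z,x)$ when the first dot is renamed $z$ and the result is expanded in powers of $z^{-1}$. Thus
\begin{equation}\label{eq:expand}
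D(z,x)=\sum_{k\ge0}\sum_b bz^{-k-1}\ot b^\vee x^k,\qquad P^{ij}(z,x)=t_{ij}z^{-a_{ij}}(1+O(z^{-1})).
\end{equation}
Fix an abelian group $\Lambda$ with elements $\alpha_i$ and homomorphisms $h_i\colon\Lambda\to\Z$ such that $h_i(\alpha_j)=a_{ij}$.

An \emph{action} of $\HC$ on an additive $\Bbbk$-linear category is a monoidal functor from $\HC$ to its endofunctors, together with right adjoints $F_i$ of the $E_i$. The units and counits are $\eta\colon1\to F_iE_i$ and $\e\colon E_iF_i\to1$. Define $\sigma\colon E_jF_i\to F_iE_j$ by
\begin{equation}\label{eq:sigma} (\e E_j)(E_i\sigma)=(E_j\e)(\tau F_i). \end{equation}
For $h\in\Z$, let $r$ run over the elements $bx^k\in R_i$ with $0\le k<|h|$, and put
\begin{align*}
\rho_h&=\big(\sigma,\ (\e\circ rF_i)_r\big)\colon E_iF_i\to F_iE_i\oplus\textstyle\bigoplus_r1&&\text{if }h\ge0,\\
\rho_h&=\big(\sigma,\ (F_ir\circ\eta)_r\big)\colon E_iF_i\oplus\textstyle\bigoplus_r1\to F_iE_i&&\text{if }h\le0.
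\end{align*}

\begin{defn}
The \emph{double} $\UC$ of $\HC$ is the $\Bbbk$-linear 2-category with objects $\la\in\Lambda$ and generating 1-morphisms $E_i1_\la\colon\la\to\la+\alpha_i$ and $F_i1_\la\colon\la\to\la-\alpha_i$. Its 2-morphisms are generated by
\begin{itemize}
\item the morphisms of $\HC$;
\item $\eta$ and $\e$, subject to the adjunction relations;
\item inverses of $\sigma\colon E_jF_i1_\la\to F_iE_j1_\la$ for $i\ne j$;
\item the entries of inverses of $\rho_{h_i(\la)}$ on $1_\la$, for each color $i$.
\end{itemize}
A \emph{2-representation} is an action on a category $\bigoplus_\la\VC_\la$, compatible with the weights, in which these maps are invertible.
\end{defn}

Let $h=h_i(\la)$. We will see in \S\ref{subsec:lattice} that there are a unique \emph{leftward cup} $\eta'\colon1_\la\to E_iF_i1_\la$ and a unique $p\in R_i\ot\End(1_\la)$ such that $\sigma\eta'+(F_ip)\eta=0$ and such that the series $\Omega_i=p(z)+\e\circ D(z,x)F_i\circ\eta'$ has the form
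\[ \Omega_i=z^{-h}\Big(1+\sum_{k\ge1}\sum_b b\,o_{i,b,k}\,z^{-k}\Big). \]
The $o_{i,b,k}\in\End(1_\la)$ are the \emph{bubbles}. Let $\Sym$ be the polynomial ring over $\Bbbk$ on symbols $o_{i,b,k}$. It acts on morphism spaces by placing bubbles in the rightmost region. For an upward word $Y$ we write $Y^*$ for its right dual, which is a word in the $F_i$. We write $\xi^*$ for the mate of a morphism $\xi$ of $\HC$.

\begin{thm}[Diamond lemma for doubles]\label{thm:main}
Let $\la\in\Lambda$, and let $X,X',Y,Y'$ be upward words.
\begin{enumerate}
\item[(a)] The map $\HC(X,X')\ot\Sym\to\Hom_\UC(X1_\la,X'1_\la)$ is bijective.
\item[(b)] Suppose that $XY^*$ and $X'Y'^*$ both have length $n$. Then $\xi\ot\xi'\mapsto\xi\,\xi'^*$ (horizontal composition) induces a bijection from $\HC(X,X')\ot\HC(Y',Y)\ot\Sym$ to the quotient of $\Hom_\UC(XY^*1_\la,X'Y'^*1_\la)$ by the morphisms which factor through sums of words of length less than $n$.
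\item[(c)] The 1-morphisms $E_i$ and $F_i$ are biadjoint.
\end{enumerate}
\end{thm}

Part (a) controls all morphism spaces. The inversion relations let us reorder any word at the cost of shorter summands on one side or the other, and adjunction gives
\begin{equation}\label{eq:bend}\Hom(XY^*,Y'^*X')\cong\Hom(Y'X,X'Y).\end{equation}

\begin{example}
If every color is real, $\UC$ is Rouquier's Kac--Moody 2-category. If there is one color and $Q=1$, we obtain the Frobenius Heisenberg category of $A$ \cite{Sa}, with central charge determined by $\la$. For $A=\Bbbk$ this is the degenerate Heisenberg category.
\end{example}

\begin{example}
Take one color, $A=\Bbbk=\mathbb C$ and $Q=x_1+x_2$. This $\HC$ has no polynomial representation. Indeed $(x_1-x_2)\tau-1$ would have to act as $c\cdot s$ for some polynomial $c$. Then $c\,s(c)$ would equal $1-(x_1-x_2)^2(x_1+x_2)$, which is irreducible.
\end{example}

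\subsection{A warning about gradings}\label{subsec:warning}

Suppose that $\HC$ is graded with $\deg x>0$, and that $i$ is not real. Then \eqref{eq:quad} gives $2\deg\tau=-a_{ii}\deg x$, and \eqref{eq:slide} gives
\[ \deg\Delta=(1-a_{ii}/2)\deg x>0. \]
So we cannot have $\Delta=1$. One can obtain a grading by setting $\Delta=0$, and this leads to algebras from \cite{KOP} (see \S\ref{subsec:K0}). But then $D(z,x)=0$, and the arguments below break down. We use instead a graded Frobenius algebra whose element $\Delta$ has the required positive degree. For $a_{ii}=0$, this is how Cautis and Licata \cite{CL} obtain graded Heisenberg categories.

\subsection{Comparison to earlier work}\label{subsec:compare}

For Kac--Moody 2-categories, spanning is due to Khovanov and Lauda \cite{KL}, and Brundan \cite{Br} derived their relations from the inversion relation. Linear independence was proved by Webster \cite{We} for symmetrizable data and homogeneous $Q$, and by Dupont \cite{Du} in simply laced type using rewriting. The Heisenberg cases are in \cite{BSW1,BSW2}. Rewriting methods for other categories with cups and caps are developed in \cite{BS}.

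We borrow two ideas from \cite{BSW1,We}. One is to collect the bubbles into a series. The other is to tensor a lowest weight and a highest weight 2-representation with disjoint spectra. Proposition \ref{prop:cyc} is a version of the theorem of Kang and Kashiwara \cite{KK,KKO}. We do not use the results of these papers, and we do not need the long list of relations with which the earlier proofs begin.

\section{A strand at infinity}

\subsection{The inversion relation as a lattice}\label{subsec:lattice}

Fix an action of $\HC$, a color $i$, and objects $M',M$. Put
\[ T=T_i(M',M)=\Hom(M',E_iF_iM)\oplus\big(R_i\ot\Hom(M',M)\big), \]
where we write $z$ for the variable of $R_i$. Let $\LC$ be the module of Laurent series in $z^{-1}$ with coefficients in $A_i\ot\Hom(M',M)$. Given $v=(a,p)\in T$ and a morphism $\xi\colon XE_i\to X'E_i$, we close the last strand of $\xi$ against $a$ by setting
\[ \cl\xi=(X'\e)(\xi F_i)(Xa)\colon XM'\to X'M. \]
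Define
\begin{align*}
\pi(v)&=\sigma a+(F_ip)\eta\ \in\Hom(M',F_iE_iM),\\
\iota(v)&=p(z)+\cl{D(z,x)}\ \in\LC.
\end{align*}
By \eqref{eq:sigma}, the morphism $E_iM'\to E_iM$ adjoint to $\pi(v)$ is $\bar v=\cl\tau+p(x)$. Let $N=\ker\pi$.

We make $T$ an $R_i$-module by
\[ r\cdot(a,p)=\big((rF_i)a,\ \ rp+\cl{D(z,x)(r(z)-r(x))}\big). \]
This is a module structure, because the injection $v\mapsto(a,\iota(v))$ turns it into multiplication by $r$ on both entries. Relation \eqref{eq:slide} gives $r_1\tau=\tau r_2+D_{12}(r_1-r_2)$. Hence $\pi$ is $R_i$-linear, where $R_i$ acts on $F_iE_iM$ through $E_i$. All of this is natural in $M'$ and $M$.

Let $W_h\subset\LC$ consist of the series of degree less than $-h$.

\begin{lemma}\label{lem:lattice}
The map induced by $\rho_h$ on $\Hom(M',-)$ has the same kernel and cokernel as
\[ (\pi,\iota)\colon T\to\Hom(M',F_iE_iM)\oplus\LC/W_h. \]
So it is bijective if and only if $\pi$ is onto and $\iota\colon N\to\LC/W_h$ is bijective.
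\end{lemma}

\begin{proof}
The terms $\cl{D(z,x)}$ involve only negative powers of $z$. The part of $p$ in degrees at least $\max(0,-h)$ maps identically onto the corresponding part of $\LC/W_h$. Cancel this block. If $h\le0$, what remains is $\rho_h$. If $h\geq0$, what remains is $\sigma$ together with the maps $\e\circ(b^\vee x^k)F_i$ for $k<h$, which is $\rho_h$ in another basis.
\end{proof}

Now suppose we have a 2-representation, with $M\in\VC_\la$ and $h=h_i(\la)$. Taking $M'=M$, there is a unique $n_M=(\eta',p)\in N$ with $\iota(n_M)\equiv z^{-h}$ modulo $W_h$. This defines $\eta'$, $p$ and $\Omega_i=\iota(n_M)$. By uniqueness they are natural in $M$, so the coefficients of $\Omega_i$ are central. Multiplication by $\Omega_i$ is an automorphism of $\LC$ which carries $W_0$ to $W_h$. Therefore
\begin{equation}\label{eq:gen} R_i\ot\Hom(M',M)\to N,\qquad r\ot g\mapsto r\cdot(n_Mg),\qquad\text{is bijective.}\end{equation}

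\subsection{Passing a strand}

\begin{lemma}\label{lem:pass}
For any action of $\HC$ and any $j\in I$, there is a linear map $\kappa_j\colon T_i(M',M)\to T_i(E_jM',E_jM)$ with
\begin{align*}
\overline{\kappa_jv}&=\tau\circ E_j\bar v\circ\tau,\\
\iota(\kappa_jv)&=P^{ij}(z,x)\,E_j\iota(v)+\delta_{ij}\,D(z,x)\circ\bar v\circ D(z,x).
\end{align*}
The first entry of $\kappa_j(a,p)$ is $(E_i\sigma)(\tau F_i)(E_ja)$ plus a term built from dots, $\eta$ and the coefficients of $p$.
\end{lemma}

\begin{proof}
Number the strands so that the first carries $z$ and the second is $E_j$.

Suppose first that $v=r\ot g$. By \eqref{eq:slide} and \eqref{eq:quad},
\[ \tau r_2\tau=r_1Q_{12}+D_{12}(r_2-r_1)\tau. \]
The last term occurs only for $i=j$. In that case $a_0=E_i\eta\colon E_iM\to E_iF_iE_iM$ satisfies $\bar a_0=\tau$ and $\iota(a_0)=D_{12}$. The ring $R_i\ot R_j$ acts on $T_i(E_jM,E_jM)$, the second factor by functoriality in the target. Both $\pi$ and $\iota$ are linear for this action. Put
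\[ \kappa_jv=\big(r_1Q_{12}+(D_{12}(r_2-r_1))\cdot a_0\big)\circ E_jg. \]
The first formula holds. The second holds because $r_1Q_{12}+D_{12}^2(r_2-r_1)=r_1P_{12}+D_{12}r_2D_{12}$.

Now suppose that $v=a$, and let the third strand be the one closed against $a$. Put $a'=(E_i\sigma)(\tau F_i)(E_ja)$. By \eqref{eq:sigma}, $\bar a'=\cl{\tau_2\tau_1\tau_2}$ and $\iota(a')=\cl{\tau_2D_{12}\tau_2}$. Define
\[ \kappa_jv=\big(a',\ \cl{D_{13}(Q_{12}-Q_{32})}\big). \]
Then $\overline{\kappa_jv}=\cl{\tau_1\tau_2\tau_1}$ by \eqref{eq:braid}, which is the first formula. Applying \eqref{eq:slide} to each coefficient of $D_{12}$ and using \eqref{eq:DD}, we get
\begin{equation}\label{eq:tauD}\tau_2D_{12}=D_{13}\tau_2+D_{12}D_{13}.\end{equation}
Using this twice gives
\[ \iota(\kappa_jv)=\cl{D_{13}Q_{12}+D_{12}D_{13}\tau_2}=\cl{P_{12}D_{13}+D_{12}\tau_2D_{12}}, \]
which is the second formula.
\end{proof}

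\begin{cor}\label{cor:slide}
In a 2-representation, $\kappa_j(n_M)=t_{ij}\,n_{E_jM}$ and
\[ \Omega_i(E_jM)=t_{ij}^{-1}P^{ij}(z,x)\,E_j\Omega_i(M). \]
In particular, bubbles can be moved across an upward strand in either direction, at the cost of dots on that strand.
\end{cor}

\begin{proof}
Since $\bar n_M=0$, the element $\kappa_j(n_M)$ lies in $N$, and its image under $\iota$ is $P^{ij}E_j\Omega_i(M)$. By \eqref{eq:expand} this has leading term $t_{ij}z^{-h-a_{ij}}$. Now use uniqueness. The series $P^{ij}$ is invertible, which gives the last sentence.
\end{proof}

\section{Spanning}\label{sec:span}

In this section we prove surjectivity in Theorem \ref{thm:main}(a). We apply the previous section to $\UC$ acting on its own categories of 1-morphisms.

\subsection{Diagrams without leftward cups}

Let $\UC'\subset\UC$ be generated by $\HC$, $\eta$, $\e$ and the bubbles. For an upward word $X$ and any word $Y$, define $\Gamma(X,Y)\subset\Hom(X1_\la,Y1_\la)$ by recursion on $Y$.
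\begin{itemize}
\item $\Gamma(X,\emptyset)$ is the image of $\Sym$ if $X$ is empty, and is zero otherwise.
\item $\Gamma(X,F_iY)$ consists of the adjoints of the elements of $\Gamma(E_iX,Y)$.
\item $\Gamma(X,E_jY)$ is spanned by the $(E_jg)\xi$ with $\xi\in\HC(X,E_jX')$ and $g\in\Gamma(X',Y)$.
\end{itemize}
These spaces are stable under $\Sym$ and under precomposition with $\HC$. The statements below concern a position in the word $Y$. Each of them, once known for all $X$, is inherited when a letter is added at the left of $Y$. So it is enough to check them at the left end.

\begin{lemma}\label{lem:Gamma}
\begin{enumerate}
\item $\Gamma(X,Y)=\Hom_{\UC'}(X1_\la,Y1_\la)$. If $Y$ is upward, this is $\HC(X,Y)\cdot\Sym$.
\item For any words $Z,Z'$, the maps $\sigma$ and $(F_ir)\eta$ induce a surjection
\[ \Gamma(X,ZE_jF_iZ')\oplus\delta_{ij}\,R_i\ot\Gamma(X,ZZ')\to\Gamma(X,ZF_iE_jZ'). \]
\end{enumerate}
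\end{lemma}

\begin{proof}
(1) The spaces $\Gamma$ lie in $\UC'$, and they contain the identity of $X$. We check that they are stable under the generators of $\UC'$ applied at the left end of $Y$. Dots and crossings can be absorbed into $\xi$. The morphism $(\eta Y)g$ is adjoint to $E_ig$. If $g'$ is adjoint to $g$, then $(\e Y)(E_ig')\xi=g\xi$. A bubble at the left of $Y$ is a bubble at the left of $X$, and we move it across $X$ by Corollary \ref{cor:slide}. The description for upward $Y$ is immediate from the recursion.

(2) We may take $Z$ empty. The target is then spanned by the adjoints of the $(E_jg)\xi$ with $\xi\in\HC(E_iX,E_jX')$. Decompose $\xi$ by \eqref{eq:mackey}. The first summand gives morphisms in the image of $\sigma$, by \eqref{eq:sigma}. The second gives morphisms in the image of the $(F_ir)\eta$.
\end{proof}

\subsection{Closing strands on the right}

For $g\colon XE_i1_{\la-\alpha_i}\to YE_i1_{\la-\alpha_i}$, put $\Tr_i(g)=(Y\e)(gF_i)(X\eta')$. Let $\NC(X,Y)$ be the span of all iterated traces $\Tr_{i_1}\cdots\Tr_{i_k}(g)$, for $k\geq0$ and $g$ in $\Gamma$. Traces commute with postcomposition on $Y$. So $\NC$ is stable under postcomposition with $\UC'$, and Lemma \ref{lem:Gamma}(2) holds for $\NC$.

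\begin{lemma}\label{lem:insert}
The spaces $\NC$ are stable under inserting $\eta'$ at any position of $Y$. If $Y$ is upward, then $\NC(X,Y)=\HC(X,Y)\cdot\Sym$.
\end{lemma}

\begin{proof}
It is enough to show that inserting a cup $\eta'$ of color $i$ carries $\Gamma$ into $\Gamma^+=\Gamma+\Tr_i\Gamma$. The family $\Gamma^+$ is stable under the operations in the recursion, so we may insert at the left end. It is also stable under postcomposition with $\UC'$. Since $(\eta'Y)g=(E_iF_ig)(\eta'X)$, we need only show that $\eta'X\in\Gamma^+$.

If $X$ is empty, then $\eta'=\Tr_i(E_i\eta)$. If $X=E_jX'$, then Lemma \ref{lem:pass} and Corollary \ref{cor:slide} express $\eta'X$ as a morphism of $\UC'$ composed with $E_j\eta'X'$, plus a morphism of $\UC'$. The claim follows by induction.

For the second statement we show that $\Tr_i$ preserves $\HC\cdot\Sym$. Move the bubbles to the far left, where they commute with $\Tr_i$. By the mirror image of \eqref{eq:mackey}, it remains to take the trace of a dot $r$ or a crossing $\tau$. The trace of $r$ is a combination of coefficients of $\Omega_i$. The trace of $\tau$ is $-p(x)$ because $\bar n=0$, and the coefficients of $p$ are also coefficients of $\Omega_i$.
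\end{proof}

\begin{prop}\label{prop:span}
We have $\NC(X,Y)=\Hom_\UC(X1_\la,Y1_\la)$. In particular, the map in Theorem \ref{thm:main}(a) is onto.
\end{prop}

\begin{proof}
We must show that $\NC$ is stable under the entries of the inverse maps, at any position of $Y$. It suffices to show that each map being inverted is surjective on $\NC$. For $\sigma$ with $i\ne j$, this is Lemma \ref{lem:Gamma}(2).

For $\rho_h$, note that Lemma \ref{lem:lattice} uses only three modules and the maps between them. So it applies to $\NC(X,ZE_iF_iZ')$, $\NC(X,ZF_iE_iZ')$ and $\NC(X,ZZ')$. Here $\pi$ is onto by Lemma \ref{lem:Gamma}(2). For $g\in\NC(X,ZZ')$, the elements $r\cdot(ng)$ have entries in $\NC$ by Lemma \ref{lem:insert}, and they are killed by $\pi$. Their images $r\Omega_ig$ span $\LC/W_h$, since the coefficients of $\Omega_i^{\pm1}$ preserve $\NC$. Thus $(\pi,\iota)$ is onto, and so is $\rho_h$.
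\end{proof}

\section{Linear independence}\label{sec:indep}

Let $K$ be a commutative $\Bbbk$-algebra. In \S\ref{subsec:cyc} and \S\ref{subsec:tensor} all categories are $K$-linear, and a weight means just the tuple of integers $(h_i)_{i\in I}$.

\subsection{Cyclotomic 2-representations}\label{subsec:cyc}

Choose monic polynomials $f_i\in R_i\ot K$. Let $J$ be the ideal of $\HC\ot K$ generated by the $f_i$ placed on the rightmost strand, and let $\HC^f$ be the quotient. It splits into blocks according to the content $\beta\in\mathbb NI$ of a word.

Let $\VC^f$ be the direct sum, over all $\beta$, of the categories of right modules over these blocks. We identify words with representable modules. Then $\HC$ acts: $E_i$ is induction along $X\mapsto E_iX$, and $F_i$ is restriction. Give the block $\beta$ the weight $h_i=-\deg f_i+\sum_ja_{ij}\beta_j$. Let $L$ be the empty word.

\begin{prop}\label{prop:cyc}
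The category $\VC^f$ is a 2-representation, with $F_iL=0$ and $\Omega_i(L)=f_i$.
\end{prop}

\begin{proof}
All the functors preserve colimits, so we may test invertibility on words $M$ and $M'$. Say $M$ has length $n$. For $i\neq j$, let $T$ mean $\Hom(M',E_jF_iM)$, let $\pi$ mean $\sigma$, and let $N=\ker\pi$.

Carry out the same construction without dividing by $J$, and mark the results with tildes. By \eqref{eq:mackey}, $\tilde\pi$ is a bijection from $\tilde T$ to $\HC(E_iM',E_jM)\ot K$. The surjection $\tilde T\to T$ commutes with $\pi$ and with the maps $\kappa$, which are given by the same formulas on both sides. Hence $\pi$ is onto, and $N$ is the image of $\tilde\pi^{-1}(J)$.

Call a morphism \emph{negligible} if it is a sum of terms $(E_j\xi)\xi'$ and $\xi'(E_i\xi)$ with $\xi\in J$. By naturality, the preimage of a negligible morphism dies in $T$. We claim that, modulo negligible morphisms, $J(E_iM',E_jM)$ is spanned by the morphisms
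\begin{equation}\label{eq:G}\tau_1\cdots\tau_n\,(rf_i)_{n+1}\,\tau_n\cdots\tau_1\,(E_ig),\qquad r\in R_i,\quad g\colon M'\to M.\end{equation}
These occur only when $i=j$.

The claim is clear for $n=0$. For $n\geq1$, let $H$ denote all morphisms on $n+1$ strands. Let $H_L$ and $H_R$ be those on the first and the last $n$ strands, and let $R_{(k)}$ be the dots on strand $k$. Proposition \ref{prop:half} gives
\[ H=R_{(1)}H_RH_L+\tau_1\cdots\tau_nR_{(n+1)}H_L=H_LH_RR_{(1)}+R_{(n+1)}\tau_n\cdots\tau_1H_R. \]
In a product $\xi f\xi'$, expand $\xi$ by the first formula. The factor $H_L$ commutes with $f$, so it can be absorbed into $\xi'$. The terms coming from the first summand are negligible. In the other terms expand $\xi'$ by the second formula. Again the first summand is negligible, and what remains is \eqref{eq:G}.

Thus $N=0$ if $i\ne j$. Suppose that $i=j$ and $M=E_{j_1}\cdots E_{j_n}$. By Lemma \ref{lem:pass}, $N$ is the image of the map
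\[ R_i\ot\Hom(M',M)\to T,\qquad r\ot g\mapsto\kappa_{j_1}\cdots\kappa_{j_n}(rf_i)\circ g. \]
Every intermediate element $\kappa_{j_k}\cdots\kappa_{j_n}(rf_i)$ is killed by $\pi$. So the same lemma shows that the composite with $\iota$ is multiplication by $f_i(z)\prod_kP^{ij_k}(z,x_k)$. The leading term of this series is a unit times $z^{-h_i}$. Hence the composite map to $\LC/W_{h_i}$ is bijective, and so is $\iota\colon N\to\LC/W_{h_i}$. Now apply Lemma \ref{lem:lattice}.
\end{proof}

If $\VC$ is a 2-representation, then so is $\VC^{\rm op}$, with the weights negated and with $E_i$ and $F_i$ exchanged. We let $\xi\in\HC$ act by the mate of $\omega(\xi)$. This exchanges $\eta$ with $\e$ and sends $\sigma$ to $-\sigma$. So it exchanges $\rho_h$ with $\rho_{-h}$, up to a sign.

In $(\VC^f)^{\rm op}$ we have $\Omega_i(L)=f_i^{-1}$. Indeed $f_i$ kills $E_iF_iL$ there, so the first entry of $f_i\cdot n_L$ vanishes. Thus $f_i\Omega_i(L)$ is a polynomial with leading term $1$.

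Fix a $\Bbbk$-subalgebra $B\subset K$. We let $x$ act on $F_i$ by its mate. Call a 2-representation \emph{bounded} if on each $E_iM$ and $F_iM$ the dot $x$ is killed by some monic polynomial over $B$. Call it \emph{unbounded} if every monic polynomial over $B$, evaluated at $x$, is invertible on these objects. Both properties pass to opposite categories.

The element $\hat P^{ij}=(x_1-x_2)^2P^{ij}$ is a polynomial. Its leading coefficient in either variable is a unit of $\Bbbk$.

\begin{lemma}\label{lem:bounded}
If each $f_i$ lies in $R_i\ot B$, then $\VC^f$ is bounded. Suppose instead that each $f_i$ is a product of factors $x-u-y$ with $y\in B$, where $u\in K$ and $m(u)$ is invertible for every monic $m$ over $B$. Then $\VC^f$ is unbounded.
\end{lemma}

\begin{proof}
The morphism $\varphi=(x_1-x_2)S$ lies in $\HC$, twists the dots by $s$, and has square $-\hat P$. Multiply the relation $f(x_n)=0$ on both sides by $\varphi_{n-1}$, then by $\varphi_{n-2}$, and so on. This shows that in $\HC^f$,
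\[ f_{i_k}(x_k)\prod_{l>k}\hat P_{kl}=0\qquad\text{for all }k. \]
In the first case, descending induction on $k$ shows that every dot is integral over $B$.

In the second case, pass to any residue field of the commutative $K$-algebra generated by the dots. There $u$ is not integral over $B$. Either $x_k=u+y$, or $\hat P_{kl}=0$ for some $l>k$, in which case $x_l$ is integral over $B[x_k]$. By descending induction, no $x_k$ is integral over $B$. So for monic $m$ the element $m(x_k)$ lies in no maximal ideal, and is invertible.
\end{proof}

\subsection{Tensor products}\label{subsec:tensor}

\begin{prop}\label{prop:tensor}
Let $\VC^0$ be a bounded and $\VC^\infty$ an unbounded 2-representation. Then the additive envelope of $\VC^0\ot_K\VC^\infty$ is a 2-representation, in which weights add and
\[ E_i=E_i^0\oplus E_i^\infty,\qquad F_i=F_i^0\oplus F_i^\infty,\qquad\Omega_i=\Omega_i^0\,\Omega_i^\infty. \]
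On the summands of a word where all superscripts agree, $\HC$ acts as it did before.
\end{prop}

\begin{proof}
\emph{Step 1: the generators.} Dots, units and counits act diagonally. Consider one strand from each factor. Then $x_1-x_2$ and $\hat P_{12}$ act invertibly. Indeed, after dividing by either of them and by a monic equation for the bounded dot, the algebra of dots is finite over $B$. So some monic polynomial in the unbounded dot is a multiple of the given element, and this polynomial is invertible.

On $E^0E^0$ and $E^\infty E^\infty$, let $\tau$ be the given crossing. On the mixed summands let $\tau=D_{12}+S$. Here $S$ is the tautological flip on $E^\infty E^0$, and is the flip composed with $P_{12}$ on $E^0E^\infty$. Each $S$ is invertible, and \eqref{eq:slide} and \eqref{eq:quad} hold.

\emph{Step 2: the braid relation.} Let $\zeta$ be the difference between the two sides of \eqref{eq:braid}, and let $w_0$ be the longest permutation of three letters. Using only \eqref{eq:slide} and \eqref{eq:quad}, each of
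\[ \zeta f-w_0(f)\zeta,\qquad\zeta\tau_1+\tau_2\zeta,\qquad\zeta\tau_2+\tau_1\zeta \]
reduces to a combination of the $\tau_w$ with $w\neq w_0$. The coefficients vanish, because these $\tau_w$ are independent in $\HC$. So all three expressions vanish in our situation.

The first identity shows that $\zeta$ maps the summand with superscripts $(c_1,c_2,c_3)$ into the summand $(c_3,c_2,c_1)$. On $(\infty,0,0)$ this component is $\tau_1S_2S_1-S_2S_1\tau_2$, which is zero by naturality of the flip. The same holds on $(\infty,\infty,0)$. By the other two identities and the invertibility of $S$, the set of mixed summands killed by $\zeta$ is stable under permuting the superscripts. Hence $\zeta=0$, and we have an action of $\HC$.

\emph{Step 3: the mixed summands.} For $c\ne d$, the mate of $S$ is a map $E_j^dF_i^c\to F_i^cE_j^d$. It is a flip, possibly multiplied by $P^{ij}$, so it is invertible. This settles the inversion relation for $i\neq j$. For $i=j$, the mates of the terms $D_{12}$ map $E^dF^d$ to $F^cE^c$. So $\sigma$ matches the mixed summands isomorphically, and $\e$ and $\eta$ do not involve them. We discard them.

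\emph{Step 4: the lattice.} Fix $i$, $M'$ and $M$, and drop $i$ from the notation. For $c\in\{0,\infty\}$ put
\[ X^c=\Hom(M',E^cF^cM),\qquad Y^c=\Hom(M',F^cE^cM),\qquad G=R\ot\Hom(M',M). \]
Then $T=X^0\oplus X^\infty\oplus G$. It has $R$-submodules $T^c=X^c\oplus G$, and $\pi=(\pi_0,\pi_\infty)$ takes values in $Y^0\oplus Y^\infty$. On $T^c$, the maps $\pi_c$ and $\iota$ are those of the factor $\VC^c$. Let $n^0$ be the generator \eqref{eq:gen} for $\VC^0$.

Choose a monic $m$ over $B$ which kills $X^0$ and $Y^0$ for all $M'$. It acts invertibly on $X^\infty$ and $Y^\infty$. Since $m$ kills $X^0$, the element $m\cdot n^0$ is a polynomial, namely $\psi=m\Omega^0$. Since $m$ kills $Y^0$, \eqref{eq:gen} shows that $\psi'=m/\Omega^0$ is a polynomial too. Their coefficients are central in $\End(M)$, and $\psi\psi'=m^2$. So $\psi$ acts invertibly on $X^\infty$ and $Y^\infty$.

For $v\in T^\infty$ and $r\in G$, put
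\[ v'=\psi m\cdot v+r\cdot n^0\in\ker\pi_0,\qquad v''=m^2\cdot v+r\in T^\infty. \]
Every element of $T^\infty$ arises as $v''$, because $m$ is invertible on $T^\infty/G=X^\infty$. Every element of $\ker\pi_0$ arises as $v'$. To see this, subtract a suitable $\psi m\cdot v$ to land in $T^0$, and then use \eqref{eq:gen}. If $v'=0$ or $v''=0$, then $v\in G$, and in that case $v'=v''\cdot n^0$. So $v'=0$ if and only if $v''=0$, and $v''\mapsto v'$ is a bijection $T^\infty\to\ker\pi_0$.

From $m\cdot n^0=\psi$ we obtain
\[ \iota(v')=\Omega^0\,\iota(v''),\qquad\pi_\infty(v')=\psi m^{-1}\pi_\infty(v''). \]
The second formula shows that $\pi_\infty$ maps $\ker\pi_0$ onto $Y^\infty$. As $\pi_0$ is onto, so is $\pi$. It also shows that our bijection identifies $N$ with the kernel $N^\infty$ for $\VC^\infty$. Under this identification $\iota$ is multiplied by $\Omega^0$, which carries $W_{h^\infty}$ to $W_{h^0+h^\infty}$. Lemma \ref{lem:lattice} finishes the proof.
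\end{proof}

\subsection{Proof of parts (a) and (b)}

We begin with surjectivity in (b). Modulo shorter words every $\sigma$ is invertible. Hence so is the composite $\Sigma\colon X'Y'^*\to Y'^*X'$ of maps $\sigma$, and it suffices to study $\Hom(XY^*,Y'^*X')$. By \eqref{eq:bend} and Proposition \ref{prop:span}, this space is spanned by dotted permutations $Y'X\to X'Y$ with bubbles. We slide the bubbles to the region between $X'$ and $Y$, which is the rightmost region before bending.

Suppose a permutation joins a strand of $X$ to a strand of $Y$. Choose a reduced expression which passes through the minimal element of its double coset. The corresponding morphism out of $XY^*$ contains a cap, and factors through a shorter word. The remaining permutations send $X$ to $X'$ and $Y'$ to $Y$. With suitable reduced expressions they give the morphisms $\Sigma\circ(\xi\,\xi'^*)$. This proves surjectivity.

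It remains to prove injectivity in (b), since injectivity in (a) is implied by the case where $Y$ and $Y'$ are empty. Let $c$ be a nonzero element of $\HC(X,X')\ot\HC(Y',Y)\ot\Sym$. Choose integers $\ell_i$ so large that $c$ involves only the $o_{i,b,k}$ with $k\le\ell_i$. Let $B$ be the polynomial ring over $\Bbbk$ in the following variables:
\begin{itemize}
\item a variable $y_k$ for each strand of $X$;
\item a variable $y'_k$ for each strand of $Y'$;
\item the coordinates of a generic monic polynomial $f'_i$ of degree $\ell_i$ over $A_i$, for each $i$.
\end{itemize}
Let $K\supset B[u]$ be obtained by inverting all monic polynomials in $u$. Put
\[ f^0_i=f'_i\prod(x-y_k),\qquad f_i^\infty=(x-u)^{m_i}\prod(x-u-y'_k), \]
where the products are over the strands of color $i$. Increasing $\ell_i$ if necessary, choose $m_i\ge0$ so that $\deg f_i^\infty-\deg f_i^0=h_i(\la)$.

By Lemma \ref{lem:bounded} and Proposition \ref{prop:tensor}, $\VC^{f^0}\ot(\VC^{f^\infty})^{\rm op}$ gives a 2-representation of $\UC$, in which the block $(\beta,\beta')$ is assigned the weight $\la+\beta-\beta'$. On the object $L\ot L$ we have $\Omega_i=f_i^0/f_i^\infty$. Its first $\ell_i$ coefficients are obtained from those of $f'_i$ by a unitriangular change of variables over $\Bbbk[u,y,y']$. Hence the $y_k$, the $u+y'_k$, and the values of the $o_{i,b,k}$ with $k\le\ell_i$ are algebraically independent over $\Bbbk$.

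Evaluate $c$ on $L\ot L$, and project to the block $(\beta,\beta')$ given by the contents of $X$ and $Y$. Words of length less than $n$ have no component in this block, so it suffices to show that the result is nonzero. In this block every $E$ acts on the first factor and every $F$ acts on the second. The result is therefore the image of $c$ under $1\ot\omega$ in a morphism space of $\HC^{f^0}\ot_K\HC^{f^\infty}$, with the bubbles evaluated as above.

Expand a morphism out of $X$ as $\sum S_wc_w$ in $\HC^{\loc}$, and substitute $x_k=y_k$ in each $c_w$. This is allowed after inverting the non-zero-divisors $y_k-y_l$. The substitution kills $J$. Indeed, moving $f^0$ past $S_w$ turns it into $f^0_{i_k}(x_k)$ for some strand $k$ of $X$, which vanishes at $y_k$. Treat the second factor in the same way, using the values $u+y'_k$.

Now write $c$ in the basis $\tau_w\ot\tau_{w'}$, with the dots at the source, and take a pair $(w,w')$ of maximal total length with nonzero coefficient. Up to sign, this coefficient evaluated at our algebraically independent elements is the coefficient of the corresponding product of two $S$'s. It is nonzero. \qed

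\subsection{Proof of part (c)}

Fix $i$. For $\phi\in\LC$, let $\res\phi$ be the result of applying $\tr$ to the coefficient of $z^{-1}$. By \eqref{eq:gen} there is a unique $\e'\colon FE\to1$ with $\e'\pi(v)=\res(\Omega^{-1}\iota(v))$. By Corollary \ref{cor:slide}, $t_{ii}\,\eta'E$ is the first entry of $\kappa_i(n)$. The formula for $\kappa_i$ gives
\[ t_{ii}(E\e')(\eta'E)=\res\,\Omega^{-1}\Big(\cl{D(z,x_2)\tau}+D(z,x_1)\big(p(x_1)-p(z)\big)\Big), \]
where the second strand is closed against $\eta'$. By \eqref{eq:tauD}, $D(z,x_2)\tau=\tau D(z,x_1)-D(z,x_1)D(z,x_2)$. Moreover $\cl\tau=-p(x_1)$ and $\cl{D(z,x_2)}=\Omega-p(z)$. So the large bracket equals $-D(z,x_1)\Omega$, and the right side is $-1$.

After rescaling $\e'$ by $-t_{ii}$, one zigzag identity holds. It follows that the other zigzag $e\in\End(F1_\la)$ satisfies $(Ee)\eta'=\eta'$. By (a), $1-e$ is the mate of some $r\in R_i\ot\Sym$, with its bubbles in the region $\la$. Then $\e\circ(rD(z,x))F\circ\eta'=0$, which says that $r(z)\Omega$ is a polynomial. The coefficients of $\Omega$ are independent variables by (a), so $r=0$. \qed

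\section{Applications to quantum Borcherds algebras}

\subsection{The graded double}

Let $I$ be countable, and let $(a_{ij})$ be a symmetrizable Borcherds--Cartan matrix. This means that $a_{ii}\in\{2,0,-2,-4,\dots\}$, that $a_{ij}\in\Z_{\le0}$ for $i\neq j$, and that $d_ia_{ij}=d_ja_{ji}$ for some positive integers $d_i$. Call $i$ real if $a_{ii}=2$, and imaginary otherwise. Put $q_i=q^{d_i}$ and $[h]_i=(q_i^h-q_i^{-h})/(q_i-q_i^{-1})$.

Let $U^+$ be the $\Q(q)$-algebra generated by symbols $E_i$, subject to the quantum Serre relation for $(i,j)$ whenever $i$ is real and $j\neq i$, and to $E_iE_j=E_jE_i$ whenever $a_{ij}=0$. The idempotented quantum Borcherds algebra $\dot U$ (see \cite{Ka}) is generated by orthogonal idempotents $1_\la$ and by elements $E_i1_\la$ and $F_i1_\la$. The $E_i$ and the $F_i$ each satisfy the relations of $U^+$, and
\[ (E_iF_j-F_jE_i)1_\la=\delta_{ij}[h_i(\la)]_i1_\la. \]

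Let $\Bbbk$ be an algebraically closed field. For $i\neq j$, take $Q^{ij}=x_1^{-a_{ij}}+x_2^{-a_{ji}}$ if $a_{ij}<0$, and $Q^{ij}=1$ if $a_{ij}=0$. Real colors are treated as in \S\ref{subsec:statement}. For imaginary $i$ put $\nu_i=1-a_{ii}/2\geq1$ and
\[ A_i=\Bbbk[\hbar]/(\hbar^2),\quad\tr(1)=0,\quad\tr(\hbar)=1,\quad Q^{ii}=(-1)^{\nu_i-1}(x_1-x_2)^{2\nu_i-2}. \]
Thus $\Delta=\hbar_1+\hbar_2$. The double is graded by
\begin{gather*}
\deg x=2d_i,\qquad\deg\hbar=2d_i\nu_i,\qquad\deg(\tau\colon E_iE_j\to E_jE_i)=-d_ia_{ij},\\
\deg(\eta1_\la)=d_i\big(a_{ii}/2+h_i(\la)\big),\qquad\deg(\e1_\la)=d_i\big(a_{ii}/2-h_i(\la)\big).
\end{gather*}
Then $\sigma$ has degree zero, and taking mates preserves degrees in $\HC$. Put $c_i=1$ for real $i$ and $c_i=q_i^{\nu_i}+q_i^{-\nu_i}$ for imaginary $i$. Reading off the degrees of the entries of $\rho_h$, we find in the Grothendieck group that
\begin{equation}\label{eq:comm}[E_iF_j1_\la]-[F_jE_i1_\la]=\delta_{ij}\,c_i\,[h_i(\la)]_i\,[1_\la].\end{equation}

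The bubble $o_{i,b,k}$ has degree $2d_ik-\deg b$. This is positive except for the $o_{i,\hbar,k}$ with $k\le\nu_i$. Let $\mathfrak a\subset\Sym$ be the ideal which these generate, and put $\Sym^+=\Sym/\mathfrak a$.

Consider the series $t_{ij}^{-1}z^{a_{ij}}P^{ij}(z,x)$ and its inverse. In both, the $\hbar$ attached to the variable $z$ occurs only with powers $z^{-k}$ for $k\ge2\nu_i>\nu_i$. By Corollary \ref{cor:slide}, the copies of $\mathfrak a$ on the two sides of an upward strand generate the same ideal. Taking mates, the same holds for a downward strand. So setting these bubbles to zero in every weight just applies $-\ot_{\Sym}\Sym^+$ to each morphism space. Theorem \ref{thm:main} holds for the quotient, with $\Sym^+$ in place of $\Sym$.

\begin{defn}
Let $\KC$ be the graded additive Karoubi envelope of this quotient of $\UC$.
\end{defn}

\subsection{The Grothendieck group}\label{subsec:K0}

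Write $K_0(\HC)$ for the split Grothendieck ring of the graded additive Karoubi envelope of $\HC$. Let $U^+_\Z$ be the $\Z[q^{\pm1}]$-subalgebra of $U^+$ generated by the divided powers of the real $E_i$ and by the imaginary $E_i$.

\begin{prop}[Kang--Oh--Park]\label{prop:KOP}
There is an injective algebra map $U^+_\Z\to K_0(\HC)$ sending $E_i$ to $[E_i]$. It is bijective if $a_{ii}\neq0$ for all $i$.
\end{prop}

\begin{proof}
This is the main theorem of \cite{KOP} for their quiver Hecke algebras, so we need only compare the algebras. The elements $\hbar$ slide freely through crossings. They therefore generate a nilpotent ideal in each block of $\HC$, and dividing by it does not change $K_0$.

The quotient has the usual faithful polynomial representation. A crossing of two real strands of the same color acts by a divided difference. A crossing of different colors acts by $s$ or by $Q_{12}s$, according to a fixed order on $I$. A crossing of two imaginary strands of color $i$ acts by $(x_1-x_2)^{\nu_i-1}s$. Subtracting the polynomial $(x_1-x_2)^{\nu_i-1}$ from this last operator gives $(x_1-x_2)^{\nu_i}$ times a divided difference. This is the crossing of \cite{KOP}, when their polynomial $\mathcal P_i(u,v)$ is taken to be $(u-v)^{\nu_i}$. So the two algebras coincide.
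\end{proof}

\begin{thm}\label{thm:K0}
The assignments $E_i1_\la\mapsto[E_i1_\la]$ and $F_i1_\la\mapsto c_i^{-1}[F_i1_\la]$ define an injective algebra map
\[ \gamma\colon\dot U\to\Q(q)\ot_{\Z[q^{\pm1}]}K_0(\KC). \]
Suppose that $a_{ii}\ne0$ for all $i$. Then $\gamma$ is an isomorphism. It identifies $K_0(\KC)$ with the $\Z[q^{\pm1}]$-form generated by the $1_\la$, the divided powers of the real $E_i$ and $F_i$, and the imaginary $E_i$ and $c_iF_i$. The indecomposable 1-morphisms, taken up to shift, give a basis of $\dot U$ with structure constants in $\mathbb N[q^{\pm1}]$.
\end{thm}

\begin{proof}
The category $\HC$ acts on upward words. By mates and its two symmetries, it also acts on downward words. Proposition \ref{prop:KOP} then gives the relations of $U^+$ for both the $[E_i]$ and the $[F_i]$. Together with \eqref{eq:comm}, this shows that $\gamma$ is well defined.

Next we check the Krull--Schmidt property. Every word is a summand of a sum of shifts of words $XY^*$, and also of a sum of shifts of words $Y^*X$. By \eqref{eq:bend} and Theorem \ref{thm:main}(a), each graded morphism space is bounded below, and is finite-dimensional in each degree modulo $\Sym^+_{>0}$. So each degree zero endomorphism ring has a nilpotent ideal with finite-dimensional quotient. Hence $\KC$ is Krull--Schmidt, and no nonzero 1-morphism is isomorphic to a nontrivial shift of itself. The indecomposables up to shift are thus a $\Z[q^{\pm1}]$-basis of $K_0(\KC)$, with structure constants in $\mathbb N[q^{\pm1}]$.

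Fix $\la$, and let $\KC_n$ consist of the summands of sums of shifts of words of length at most $n$ with source $\la$. The indecomposables of $\KC_n$ which are not in $\KC_{n-1}$ are the indecomposables of the quotient $\KC_n/\KC_{n-1}$. In this quotient every word of length $n$ is isomorphic to some $XY^*$. By Theorem \ref{thm:main}(b), the quotient is the category of finitely generated graded projective modules over
\[ \bigoplus_{|\beta|+|\beta'|=n}H_\beta\ot H_{\beta'}^{\rm op}\ot\Sym^+, \]
where $H_\beta$ is the algebra of the block $\beta$ of $\HC$.

The ring $\Sym^+$ is positively graded. Each $H_\beta$ is finite over its central subalgebra of symmetric polynomials, and $\Bbbk$ is algebraically closed. So the indecomposable projectives are the external products of those for $H_\beta$ and $H_{\beta'}^{\rm op}$. By induction on $n$, multiplying upward classes by downward classes gives a bijection
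\[ K_0(\HC)\ot_{\Z[q^{\pm1}]}K_0(\HC)\to K_0(\KC)1_\la. \]

Finally, multiplying a polynomial in the $E_i$ by a polynomial in the $F_i$ gives a surjection $U^+\ot U^+\to\dot U1_\la$. By the bijection above and Proposition \ref{prop:KOP}, its composite with $\gamma$ is injective, and is bijective if no $a_{ii}$ vanishes. Hence the same holds for $\gamma$. The description of the integral form follows from the same two facts.
\end{proof}

\begin{example}
The Monster Lie algebra \cite{Bo} has simple roots indexed by pairs $(n,k)$. Here $n\in\{-1,1,2,3,\dots\}$ and $1\le k\le c(n)$, where $c(n)$ is the $n$th coefficient of the $j$-function. The matrix entries are $a_{(n,k),(m,l)}=-(n+m)$. No diagonal entry vanishes, so $\KC$ categorifies the corresponding idempotented quantum group.
\end{example}

\subsection{A further direction}

Two questions remain open. First, if $a_{ii}=0$ then the crossings of color $i$ generate symmetric groups, and $K_0(\KC)$ is larger than $\dot U$. The extra classes resemble the generators of Bozec's algebra \cite{Boz}. To obtain his generators for $a_{ii}<0$ as well, one would presumably need thick strands, which lie outside the Hecke-type framework.

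Second, we have not identified the basis of indecomposables with a canonical basis. Our integral form involves the factors $c_i$, which record the graded dimensions of the algebras $A_i$. By \S\ref{subsec:warning}, no graded double of the kind considered here has $c_i=1$ for an imaginary color. It would be interesting to know whether some other construction does.

\begin{thebibliography}{BSW2}

\bibitem[BS]{BS} S.~Barbier and L.~Schelstraete, \emph{Monoidal Gr\"obner systems and categories of affine Brauer type}, arXiv:2609.25159.

\bibitem[Bo]{Bo} R.~Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992).

\bibitem[Boz]{Boz} T.~Bozec, \emph{Quivers with loops and perverse sheaves}, Math. Ann. 362 (2015).

\bibitem[Br]{Br} J.~Brundan, \emph{On the definition of Kac--Moody 2-category}, Math. Ann. 364 (2016).

\bibitem[BSW1]{BSW1} J.~Brundan, A.~Savage and B.~Webster, \emph{The degenerate Heisenberg category and its Grothendieck ring}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

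\bibitem[BSW2]{BSW2} J.~Brundan, A.~Savage and B.~Webster, \emph{Foundations of Frobenius Heisenberg categories}, J. Algebra 578 (2021).

\bibitem[CL]{CL} S.~Cautis and A.~Licata, \emph{Heisenberg categorification and Hilbert schemes}, Duke Math. J. 161 (2012).

\bibitem[Du]{Du} B.~Dupont, \emph{Rewriting modulo isotopies in Khovanov--Lauda--Rouquier's categorification of quantum groups}, Adv. Math. 378 (2021).

\bibitem[El]{El} B.~Elias, \emph{A diamond lemma for Hecke-type algebras}, arXiv:1907.10571.

\bibitem[Ka]{Ka} S.-J.~Kang, \emph{Quantum deformations of generalized Kac--Moody algebras and their modules}, J. Algebra 175 (1995).

\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).

\bibitem[KKO]{KKO} S.-J.~Kang, M.~Kashiwara and S.-j.~Oh, \emph{Categorification of highest weight modules over quantum generalized Kac--Moody algebras}, Mosc. Math. J. 13 (2013).

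\bibitem[KOP]{KOP} S.-J.~Kang, S.-j.~Oh and E.~Park, \emph{Categorification of quantum generalized Kac--Moody algebras and crystal bases}, Internat. J. Math. 23 (2012).

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. 1 (2010).

\bibitem[Ro]{Ro} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[Sa]{Sa} A.~Savage, \emph{Frobenius Heisenberg categorification}, Algebr. Comb. 2 (2019).

\bibitem[We]{We} B.~Webster, \emph{Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}

\end{document}
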